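\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title[The seven types in characteristic 2]
{A short proof of the theorem of Katsura and Kond\=o on Enriques surfaces in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura and Kond\=o decided which of the seven dual graphs of complex Enriques surfaces with finite automorphism group occur on singular, classical and supersingular Enriques surfaces in characteristic 2. We give a simpler proof. The family of type VII is obtained from the ten lines on the quintic del Pezzo surface by a vector field which has the same formula in every coordinate system. Its twenty rational curves and its automorphism group $\Sym_5$ are read off from the del Pezzo surface.
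\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The ground field $k$ is algebraically closed of characteristic 2, unless we speak of complex surfaces. The first complex Enriques surfaces with finitely many automorphisms were found by Fano \cite{F} and Dolgachev \cite{D}. By Nikulin \cite{N} and Kond\=o \cite{Ko}, such surfaces fall into seven types, distinguished by the dual graphs $\Gamma_{\rm I},\ldots,\Gamma_{\rm VII}$ of their nonsingular rational curves. We say that an Enriques surface over $k$ is {\it of type $K$} if the dual graph of all its nonsingular rational curves is $\Gamma_K$. It also belongs to one of the three classes of Bombieri and Mumford \cite{BM}. Our aim is a simpler proof of the following theorem.

\begin{theorem}[Katsura and Kond\=o \cite{KK}]\label{main}
An Enriques surface over $k$ of a given type and class exists if and only if the corresponding entry of Table {\rm \ref{table}} is $\bigcirc$. More precisely, the following surfaces exist.
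\begin{itemize}
\item[(i)] A family $X_c$ $(c\in k,\ c\neq 1)$ of type {\rm VII} with $\Aut(X_c)\cong\Sym_5$, in which $X_0$ is supersingular and the other members are classical.
\item[(ii)] Families of singular Enriques surfaces of types {\rm I} and {\rm II}, parametrized by $k^*$, whose automorphism groups are the dihedral group of order $8$ and $\Sym_4$ respectively.
\item[(iii)] A singular Enriques surface of type {\rm VI} with automorphism group $\Sym_5$.
\end{itemize}
\end{theorem}

\begin{table}[!htb]
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Type & I & II & III & IV & V & VI & VII\\ \hline
singular & $\bigcirc$ & $\bigcirc$ & $\times$ & $\times$ & $\times$ & $\bigcirc$ & $\times$\\ \hline
classical & $\times$ & $\times$ & $\times$ & $\times$ & $\times$ & $\times$ & $\bigcirc$\\ \hline
supersingular & $\times$ & $\times$ & $\times$ & $\times$ & $\times$ & $\times$ & $\bigcirc$\\ \hline
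\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

The family of type VII in \cite{KK} is shown there to be non-isotrivial. Our argument gives a little more: in each of our three families, no two members are isomorphic.

The hard part of the theorem is (i). The construction in \cite{KK}, which is also the one used in \cite{KKM} and \cite{Ko2}, starts from a Weierstrass equation of a $K3$ surface. One resolves it to get fibers $({\rm I}_{10},{\rm I}_{10},{\rm I}_2,{\rm I}_2)$, follows ten sections through the resolution, and computes there the divisor and the integral curves of a vector field. The action of $\Sym_5$ has to be produced afterwards.

We start instead from the double cover $z^2=f(u,v)$ of the quintic del Pezzo surface defined by its ten lines, and divide it by
\begin{equation}\label{D}
D_c=\frac{f_v}{z}\frac{\partial}{\partial u}+\frac{f_u}{z}\frac{\partial}{\partial v}+(f_{uv}+cz)\frac{\partial}{\partial z}.
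\end{equation}
This vector field does not depend on the coordinates $u,v$, so $\Sym_5$ acts from the outset. The only computation special to the surface is to find the zeros of $df$. The construction uses no elliptic fibration, and the cover need not be resolved. To exclude singular surfaces of type VII we use an observation on binary quadratic forms, in place of Jacobian fibrations and Lang's classification of extremal rational elliptic surfaces. Types I and II are treated together, by models which have only nodes and display all the automorphisms. In every case the automorphism group is bounded by looking at a few functions whose divisors consist of the known curves.

Several ingredients come from earlier work. The rational surface $S$ of Section \ref{sec3} is a Coble surface studied by Dolgachev and Kond\=o \cite[\S 9.8]{DK}. It is known to be a specialization of Enriques surfaces of type VII and a quotient of the same $K3$ surface; see \cite[Theorem 6.20]{KK2}. Its double cover and the form $df/f$ are studied in \cite[\S 3]{KK2}, and the classes (\ref{roots}) are roots of its Coble--Mukai lattice \cite[\S 9.2]{DK}. Pencils of vector fields with Enriques quotients were investigated by Ekedahl, Hyland and Shepherd-Barron \cite{EHS}, Schr\"oer \cite{Sch} and Matsumoto \cite{Mat}. What we add is formula (\ref{D}), which leads directly from the Coble surface to the Enriques surfaces. Our surfaces of types I and II are those of \cite{KK} in other coordinates, and for type VI we use, as \cite{KK} does, the quartic of Dardanelli and van Geemen \cite{DvG}. In \cite{KK} the results on types I--VI are credited to discussions with Dolgachev, and we keep their way of excluding cases by multiple fibers. Martin \cite{Mar} constructs the singular surfaces by base change. The complete classification obtained in \cite{Mar} and \cite{KKM} is neither used nor reproved here.

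Section \ref{sec2} collects what we need on vector fields, half-fibers and the seven graphs. Beyond the basic theory of surfaces, we quote only the graphs themselves and the finite volume of their polyhedra, both from the complex classification \cite{Ko}. Section \ref{sec3} deals with type VII and Section \ref{sec4} with the other types.

\section{Preliminaries}\label{sec2}

Let $Z$ be a normal projective surface and $D\neq 0$ a $k$-derivation of $k(Z)$ with $D^2=cD$, $c\in k$. The functions killed by $D$ define a normal projective surface $W=Z^D$ and a finite purely inseparable morphism $\rho:Z\to W$ of degree 2. We need the following form of results of Rudakov and Shafarevich \cite{RS}, in which $Z$ may be singular.

\begin{lemma}\label{quotient}
Let $R$ be a Cartier divisor on $Z$. Suppose that near each point, for a local equation $r$ of $R$, the derivation $rD$ preserves $\calO_Z$ and takes some $t\in\calO_Z$ to a unit. Put $\partial=D/D(t)$.
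\begin{itemize}
\item[(i)] Locally $\calO_Z=\calO_W\oplus\calO_Wt$, and $g+t\,\partial g\in\calO_W$ for all $g\in\calO_Z$. In particular $\rho$ is flat, so it maps nonsingular points to nonsingular points.
\item[(ii)] If $W$ is nonsingular, then $\rho^*K_W\sim K_Z+R$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivation $\partial$ preserves $\calO_Z$. Its square is a multiple of $\partial$ and kills $t$, hence is zero. Now (i) follows from $g=(g+t\,\partial g)+t\,\partial g$.

Thus locally $\calO_Z=\calO_W[t]/(t^2-a)$. Let $\calM$ be the invertible sheaf $\calO_Z/\calO_W$ on $W$. The differential induces $\rho^*\calM\cong\Omega^1_{Z/W}$, and the inclusion of $\calM^{-1}$ in $\mathcal{H}om(\calO_Z,\calO_W)$ induces $\rho^*\calM^{-1}\cong\omega_{Z/W}$. So $\omega_{Z/W}$ is isomorphic to the sheaf of $\calO_W$-derivations of $\calO_Z$, which is $\calO_Z\cdot rD\cong\calO_Z(-R)$.
\end{proof}

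We recall some basic facts from \cite{BM} and \cite{CD}. An Enriques surface is a nonsingular projective surface $X$ with $K_X\equiv0$ and $b_2(X)=10$, where $\equiv$ is numerical equivalence. The lattice $\Num(X)$ has rank 10. The surface is {\it classical} if $\Pic(X)$ has nonzero torsion, and then $H^1(\calO_X)=0$. Otherwise $K_X\sim0$ and $h^1(\calO_X)=1$, and $X$ is {\it singular} or {\it supersingular} according as Frobenius is bijective or zero on $H^1(\calO_X)$. By adjunction, an irreducible curve on $X$ with negative square is a nonsingular rational curve with square $-2$, or {\it $(-2)$-curve}.

By a {\it cycle} we mean a reduced sum $F$ of $(-2)$-curves with dual graph $\tilde A_n$, $n\geq1$. It is {\it multiplicative} if it has Kodaira type ${\rm I}_{n+1}$, and then $\Pic^0(F)={\bf G}_m$. Otherwise it consists of two tangent or three concurrent curves, and $\Pic^0(F)={\bf G}_a$. We call a cycle $F$ {\it odd} if $F\cdot C=1$ for some curve $C$. An odd cycle is primitive in $\Num(X)$, so it is a half-fiber: $|2F|$ is a genus one pencil and $h^0(\calO_X(F))=1$ (\cite[Chapters III and V]{CD}). Any cycle disjoint from $F$ is then the support of another fiber.

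The next lemma is part of the well-known description of multiple fibers \cite[\S 5.7]{CD}. We include the usual proof (compare \cite[\S 2]{KK}).

\begin{lemma}\label{odd}
Let $F$ be an odd cycle on an Enriques surface $X$.
\begin{itemize}
\item[(i)] $X$ is singular if and only if $F$ is multiplicative. In particular, $X$ is singular if $F$ has at least four components.
\item[(ii)] If some odd cycle $F'$ is disjoint from $F$, then $X$ is classical.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $X$ is classical, then $H^1(\calO_X)=0$ and $h^0(\calO_X(F))=1$ give $H^0(\calO_F(F))=0$. So $\calO_F(F)$ has order exactly 2 in $\Pic^0(F)$, and $F$ is not multiplicative. If $X$ is not classical, then $H^2(\calO_X(-F))\to H^2(\calO_X)$ is bijective by Serre duality. Hence $H^1(\calO_X)\to H^1(\calO_F)$ is a surjection of one dimensional spaces. It commutes with Frobenius, which is bijective on $H^1(\calO_F)$ exactly when $\Pic^0(F)={\bf G}_m$.

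(ii) Both $2F$ and $2F'$ are fibers of one pencil, and $F'\not\sim F$ since $h^0(\calO_X(F))=1$. So $F-F'$ is a nonzero torsion class.
\end{proof}

We now describe four of the graphs of \cite{Ko}; the other three appear in \S\ref{sec345}. An $m$-fold edge stands for intersection number $m$. In the last two items, different letters denote different elements of $\{1,\ldots,5\}$, pairs are unordered, and products of distinct vertices are zero unless listed.
\begin{itemize}
\item[$\Gamma_{\rm I}$:] An octagon and a chain $P_1,C_1,C_2,P_2$ with three double edges. Simple edges join $P_1$ to one vertex of the octagon and $P_2$ to the opposite one.
\item[$\Gamma_{\rm II}$:] Three squares, joined in a ring by three simple edges. These edges end at two opposite vertices of each square.
\item[$\Gamma_{\rm VI}$:] Ten vertices $L_{ij}$ and ten vertices $M_{ij}$, with
$$L_{ij}\cdot L_{kl}=1,\qquad M_{ij}\cdot M_{ik}=1,\qquad L_{ij}\cdot M_{ij}=2.$$
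The $L_{ij}$ form the Petersen graph, whose symmetry group is $\Sym_5$.
\item[$\Gamma_{\rm VII}$:] Fifteen vertices $E_{ij|kl}=E_{kl|ij}$ and five vertices $N_m$, with
$$E_{ij|kl}\cdot E_{ij|km}=1,\qquad E_{ij|kl}\cdot N_m=2,\qquad N_l\cdot N_m=2.$$
\end{itemize}
The triangles of simple edges in $\Gamma_{\rm VII}$ are
$$T_{ij}=E_{ij|kl}+E_{ij|km}+E_{ij|lm},$$
and $T_{ij}$ is the only one orthogonal to $N_i$ and $N_j$. A symmetry of $\Gamma_{\rm VII}$ permutes the $N_m$. If it fixes each of them, it fixes each triangle and hence each vertex. So the symmetry group of $\Gamma_{\rm VII}$ is $\Sym_5$.

\begin{prop}\label{all}
If an Enriques surface $X$ contains $(-2)$-curves with dual graph $\Gamma_K$, then it contains no other $(-2)$-curve.
\end{prop}

\begin{proof}
On a complex surface $X'$ of type $K$, the $(-2)$-curves span $\Num(X')\otimes{\bf R}$ and bound a hyperbolic polyhedron of finite volume (\cite[\S 3]{Ko}, by the criterion of Vinberg \cite{V}). That is, a vector $x$ with $x\cdot C\geq0$ for all vertices $C$ of $\Gamma_K$ has $x^2\geq0$. This is a property of the intersection matrix of $\Gamma_K$, which has rank 10, so it holds in $\Num(X)\otimes{\bf R}$ as well. The class of a further $(-2)$-curve would violate it.
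\end{proof}

\section{Enriques surfaces of type VII}\label{sec3}

Let $p_1,\ldots,p_4$ be the points of ${\bf A}^2\subset\bP^2$ with coordinates $x,y\in\{0,1\}$. Blowing them up gives the quintic del Pezzo surface $S_0$. Its ten lines are the exceptional curves $\ell_{i5}$ over $p_i$ and the proper transforms $\ell_{kl}$ of the lines $\overline{p_ip_j}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Two of them meet exactly when their index pairs are disjoint. The linear maps permuting the $p_i$ and the standard quadratic transformations give the familiar action of $\Sym_5$ on $S_0$, which permutes the indices.

Let $S$ be the blow-up of $S_0$ at the fifteen points $\ell_{ij}\cap\ell_{kl}$, so that $b_2(S)=20$. Denote the exceptional curves by $e_{ij|kl}$. The proper transforms $B_{ij}$ of the $\ell_{ij}$ are disjoint and have square $-4$. Put $B=\sum B_{ij}$.

The six lines $\overline{p_ip_j}$ form three parallel pairs, because the characteristic is 2. So the line at infinity passes through three of the fifteen points, and its proper transform $n_5\subset S$ is disjoint from $B$. It is stable under $\Sym_4$. Its translates $n_1,\ldots,n_5$ under $\Sym_5$ satisfy
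\begin{equation}\label{n}
n_m^2=-2,\qquad n_l\cdot n_m=2\ \ (l\neq m),\qquad
n_m\cdot e_{ij|kl}=\begin{cases}1& m\notin\{i,j,k,l\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
To see the middle equality, note that $n_1$ and $n_5$ meet no common $e_{ij|kl}$, so their product can be computed on $S_0$. There $n_5\sim\ell_{12}+\ell_{35}+\ell_{45}$, while $n_m\cdot\ell_{ij}$ is $0$ if $m\in\{i,j\}$ and $1$ otherwise.

Consider the section
$$s=x(x+1)\,y(y+1)\,(x+y)(x+y+1)\,(dx\wedge dy)^{-2}$$
of $\omega_S^{-2}$. On $\bP^2$ its divisor is the sum of the six lines. Blowing up a point of multiplicity $\mu$ gives an exceptional curve along which $s$ has order $\mu-2$, so the divisor of $s$ on $S$ is $B$. Since every homomorphism $\Sym_5\to k^*$ is trivial, $s$ is invariant under $\Sym_5$.

For any local coordinates $u,v$ on $S$ we write $s=f\,(du\wedge dv)^{-2}$. A change of coordinates multiplies $f$ by the square of the Jacobian. Hence the form $df/f$ and the zeros of $df$ are independent of the coordinates.

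\begin{lemma}\label{critical}
The form $df$ vanishes at exactly two points of $S$. In suitable coordinates, $f=f_{uv}=1$ at both of them.
\end{lemma}

\begin{proof}
There is no zero on $B$, because $B$ is nonsingular. Near one of the fifteen points of $S_0$ we have $s=\varepsilon uv\,(du\wedge dv)^{-2}$ with a unit $\varepsilon$. In the coordinates $u$ and $w=v/u$ on $S$ this gives $f=\varepsilon w$. As $\varepsilon$ is constant on the exceptional curve, there is no zero on any $e_{ij|kl}$. In the affine plane,
$$f_x=(y^2+y)^2,\qquad f_y=(x^2+x)^2,$$
so there is no zero off the six lines.

It remains to look at the line at infinity. In the coordinates $u=1/x$, $v=y/x$, with $q=v^2+v$, we have $f=qu^3+(q^2+q)u+q^2$. The points not yet considered are those with $u=0$ and $q\neq0$. There
$$f=q^2,\qquad f_u=q^2+q,\qquad f_v=0,\qquad f_{uv}=1.$$
So the zeros are the two points with $q=1$.
\end{proof}

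Let $\pi:Z\to S$ be the double cover obtained by taking the square root of $s$ in the line bundle $\omega_S^{-1}$. Locally the square root is $z\,(du\wedge dv)^{-1}$ with $z^2=f$. By Lemma \ref{critical}, the hypersurface $Z$ has only two singular points, so it is normal. By adjunction $K_Z\sim0$. The equation $z=0$ defines a Cartier divisor $R$ with $2R=\pi^*B$. The group $\Sym_5$ acts on $Z$.

\begin{lemma}\label{intrinsic}
For $c\in k$, formula {\rm (\ref{D})} defines a derivation $D=D_c$ of $k(Z)$ with $D^2=cD$. It is independent of the coordinates $u,v$, and therefore invariant under $\Sym_5$.
\end{lemma}

\begin{proof}
The formula kills $z^2-f$, so it defines a derivation. Since $\partial_u^2=\partial_v^2=0$, we have $D(f_v)=f_vf_{uv}/z$ and $D(f_{uv})=0$. Hence $D^2z=cDz$ and
$$D^2u=D\Big(\frac{f_v}{z}\Big)=\frac{f_vf_{uv}+f_v(f_{uv}+cz)}{z^2}=cDu.$$
The same holds for $v$. As $D^2$ is a derivation, $D^2=cD$.

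For $g\in k(S)$ we have
$$Dg=z\,(du\wedge dv)^{-1}\cdot\Big(dg\wedge\frac{df}{f}\Big),$$
which is independent of the coordinates. Choose $g$ with $Dg\neq0$. Then $Dg$ generates $k(Z)$ over $k(S)$, and $D(Dg)=cDg$. So $D$ is determined by $c$ and its restriction to $k(S)$.
\end{proof}

From now on we assume $c\neq1$, and we let $\rho:Z\to W$ be the quotient by $D$.

\begin{lemma}\label{smooth}
The surface $W$ is nonsingular and $\rho^*K_W\sim R$.
\end{lemma}

\begin{proof}
The derivation $zD$ preserves $\calO_Z$. Where $df\neq0$, it takes $u$ or $v$ to a unit. At the two singular points we have $z=f_{uv}=1$, so it takes $t=z+1$ to a function with value $1+c\neq0$. Thus Lemma \ref{quotient} applies, and we only have to show that $W$ is nonsingular at the images of these two points.

Translate $u,v$ so that they vanish at such a point. The maximal ideal of $\calO_Z$ is $\mathfrak m=(t,u,v)$, and we have $t^2=f+1\in(u,v)^2$ and $\partial u,\partial v\in\mathfrak m$. The functions $u'=u+t\,\partial u$ and $v'=v+t\,\partial v$ lie in $\calO_W$ and are congruent to $u,v$ modulo $\mathfrak m^2$. So the maximal ideal of $\calO_Z/(u',v')$ is $(t)$, and $u,v\in(t^2)$ in this ring. It follows that $t^2\in(t^4)$, hence $t^2=0$ there. Thus $\calO_Z/(u',v')$ has length at most 2. It is free of rank 2 over $\calO_W/(u',v')$, so $u',v'$ generate the maximal ideal of $\calO_W$.
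\end{proof}

The maps $S\leftarrow Z\to W$ are both finite and purely inseparable of degree 2. In particular $b_2(W)=b_2(S)=20$. We identify a ${\bf Q}$-divisor on $S$ with the ${\bf Q}$-divisor on $W$ which has the same pull-back to $Z$. This preserves intersection numbers, and each irreducible curve on $W$ becomes a positive multiple of the corresponding curve on $S$. By Lemma \ref{smooth},
$$K_W\equiv\tfrac12B.$$
The curve $\mu B_{ij}$ on $W$ corresponding to $B_{ij}$ has square $-4\mu^2<0$ and canonical degree $-2\mu<0$. So it is a $(-1)$-curve, and $\mu=\frac12$. Let
$$W\longrightarrow X=X_c$$
be the contraction of these ten disjoint curves. The action of $\Sym_5$ descends to $X$.

\begin{theorem}\label{existVII}
The surface $X_c$ is an Enriques surface of type {\rm VII}. It is classical if $c\neq0$ and supersingular if $c=0$.
\end{theorem}

\begin{proof}
Since $K_W$ is numerically the sum of the ten contracted curves, $K_X\equiv0$ and $b_2(X)=10$. So $X$ is an Enriques surface.

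Let $E_{ij|kl}$ and $N_m$ be the irreducible curves on $X$ corresponding to $e_{ij|kl}$ and $n_m$. Their pull-backs to $W$ are orthogonal to all components of $B$, so they are positive multiples of
\begin{equation}\label{roots}
2e_{ij|kl}+\tfrac12(B_{ij}+B_{kl})\qquad\text{and}\qquad n_m.
\end{equation}
These divisors have square $-2$. Hence the twenty curves have negative square and are $(-2)$-curves, and their pull-backs are exactly (\ref{roots}). Two different divisors of the first kind have product $1+1-1=1$ if they share a component of $B$, and $0$ otherwise. Together with (\ref{n}), this shows that the dual graph is $\Gamma_{\rm VII}$. By Proposition \ref{all}, $X$ is of type VII.

Let $X^\circ\subset X$ be the complement of the images of the ten contracted curves. It is the quotient of $Z^\circ=Z\setminus R$, where $D$ is regular and locally takes some function $t$ to a unit. As only finitely many points were removed, $\Pic(X^\circ)=\Pic(X)$ and $H^0(\calO_{X^\circ})=k$.

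Suppose $c\neq0$. Then $D/c$ is a projector, so $\calO_{Z^\circ}=\calO_{X^\circ}\oplus\calL$ with $\calL=\ker(D-c)$. The sheaf $\calL$ is locally generated by the unit $Dt$, so multiplication gives $\calL^{\otimes2}\cong\calO_{X^\circ}$. A global section $\tau$ of $\calL$ has constant square. So it is constant, and $c\tau=D\tau=0$. Hence $\calL$ has order 2, and $X$ is classical.

Suppose $c=0$. Replacing $t$ by $t/Dt$, we may assume $Dt=1$. This determines $t$ up to adding a section of $\calO_X$. So the functions $t^2$ define a section over $X^\circ$ of the cokernel of Frobenius $\calO_X\to{\rm Fr}_*\calO_X$. This section is nonzero because $t\notin k(X)$, and it extends to $X$ because the cokernel is locally free. By the long exact sequence, Frobenius has a nonzero kernel on $H^1(\calO_X)$. Hence $X$ is supersingular.
\end{proof}

\begin{theorem}\label{autVII}
We have $\Aut(X_c)\cong\Sym_5$, and $X_c\cong X_{c'}$ only if $c=c'$.
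\end{theorem}

\begin{proof}
The group $\Sym_5$ acts on $X_c$ and induces every symmetry of $\Gamma_{\rm VII}$. So it suffices to take an isomorphism $\varphi:X_c\to X_{c'}$ which preserves the names of the twenty curves, and to show that $c=c'$ and $\varphi={\rm id}$.

Both function fields lie between $k(x^2,y^2)$ and $k(Z)$. On $S$, the divisors of $x$ and $x+1$ are supported on $B$, $n_5$ and the $e_{ij|kl}$. So on $X_c$ the divisors of $x^2$ and $x^2+1$ are combinations of the twenty curves, and by (\ref{roots}) the coefficients do not depend on $c$. Hence $\varphi^*$ multiplies both $x^2$ and $x^2+1$ by constants, which forces $\varphi^*x^2=x^2$. Likewise $\varphi^*y^2=y^2$.

The fourth power of any element of $k(Z)$ lies in $k(x^2,y^2)$. Therefore $\varphi^*h=h$ for all $h\in k(X_{c'})$. In particular $D_c$ and $D_{c'}$ have the same kernel, so they are proportional. They have the same nonzero restriction to $k(S)$, so they are equal. Thus $c=c'$ and $\varphi={\rm id}$.
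\end{proof}

In \cite{KK} the following statement is attributed to Sch\"utt and Ito. We give a different proof.

\begin{theorem}\label{nonVII}
An Enriques surface of type {\rm VII} is not singular.
\end{theorem}

\begin{proof}
Suppose it is. Put $E=E_{12|34}$, and let $p,p',q,q'$ be the points where $E$ meets $E_{12|35}$, $E_{12|45}$, $E_{34|15}$, $E_{34|25}$. Since $E\cdot T_{35}=1$, the triangle $T_{35}$ is odd, and by symmetry so is every $T_{ij}$. By Lemma \ref{odd}, the three components of $T_{ij}$ have no common point. Applied to $T_{12}$ and $T_{34}$, this gives $p\neq p'$ and $q\neq q'$.

Let $H$ be the hexagon $\sum E_{3i|5j}$, where $i\neq j$ run through $\{1,2,4\}$. The cycles $T_{35}$, $H$ and $N_3+N_5$ are mutually disjoint, and their products with $E$ are $1$, $2$ and $2$. So $2T_{35}$, $H$ and $N_3+N_5$ are members of one pencil. Restricting to $E\cong\bP^1$, we see that $2p$ lies in the pencil spanned by the disjoint divisors $q+q'$ and $N_5|_E$. Exchanging the indices 3 and 4 shows that $2p'$ lies in the same pencil. In characteristic 2 a linear combination of two squares is a square, so $q=q'$. This is a contradiction.
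\end{proof}

\section{Singular Enriques surfaces and the remaining types}\label{sec4}

The quotient of a $K3$ surface $Y$ by a fixed point free involution $\sigma$ is a singular Enriques surface with universal cover $Y$ (\cite{BM}, \cite{CD}). Isomorphisms between such quotients lift to the covers. A $(-2)$-curve $C\subset Y$ disjoint from $\sigma C$ maps onto a $(-2)$-curve, and the images of two such curves $C,C'$ have product $C\cdot(C'+\sigma C')$.

\subsection{Types I and II}\label{sec12}

For $\lambda\in k^*$ we consider the equation
\begin{equation}\label{eq12}
g(x,y)\,(z+1)^2=\lambda xyz,\qquad
g=\begin{cases}(x+y)(xy+1)&\text{for type I,}\\ (x+1)^2(y+1)^2&\text{for type II.}\end{cases}
\end{equation}
For type I let $V$ be the blow-up of $\bP^1\times\bP^1$ at the four points $\{0,\infty\}^2$, and for type II let $V=\bP^1\times\bP^1$. As forms of bidegree $(2,2)$, the polynomials $xy$ and $g$ define anticanonical divisors $\Delta$ and $C$ on $V$. For type I, $\Delta$ is an octagon and $C=C_1+C_2$ with $C_1\cdot C_2=2$. The curve $C_1$ crosses $\Delta$ transversally on two opposite exceptional curves, and $C_2$ on the other two. For type II, $\Delta$ is a square and $C$ is twice the sum of the lines $x=1$ and $y=1$. In both cases $C$ avoids the vertices of $\Delta$.

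Equation (\ref{eq12}) defines an anticanonical surface in $V\times\bP^1$, stable under $z\mapsto1/z$. To find its singular points, assume $z\neq\infty$ and write it as $g(z+1)^2=\lambda hz$, where $g,h$ are now local equations of $C,\Delta$. At a singular point,
$$h=0,\qquad g\,(z+1)^2=0,\qquad (z+1)^2dg=\lambda z\,dh.$$
If $z=1$, we are at a vertex of $\Delta$ and have a node $(z+1)^2=uv$. If $z\neq1$, we are at a point of $C\cap\Delta$. For type I this is excluded by transversality. For type II we have $dg=0$, hence $z=0$, and we have a node $u^2=vz$. So the minimal resolution $Y_\lambda$ is a $K3$ surface.

The involution $\sigma(x,y,z)=(1/x,1/y,1/z)$ preserves the surface. Its only fixed point on $V\times\bP^1$ is $(1,1,1)$, which does not satisfy (\ref{eq12}). Hence $Y_\lambda/\sigma$ is a singular Enriques surface. The part of $Y_\lambda$ outside the torus ${\bf G}_m^3$ consists of 24 nonsingular rational curves, which we call the boundary curves. We describe them, together with a group $G\subset\Aut(Y_\lambda)$ which induces every symmetry of their dual graph.

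\smallskip
{\it Type {\rm I}.} Over $z=1$, the octagon and its eight nodes give a 16-gon. The four curves $\{p\}\times\bP^1$ with $p\in C\cap\Delta$ are sections of the projection to the $z$-line, attached to every fourth side of the 16-gon. The remaining curves are $C_i\times\{0\}$ and $C_i\times\{\infty\}$; each meets the two opposite sections with $p\in C_i$. The involution $\sigma$ rotates the 16-gon by a half turn and exchanges $C_i\times\{0\}$ with $C_i\times\{\infty\}$. So the twelve image curves have dual graph $\Gamma_{\rm I}$.

Let $G$ be generated by the inversions of the three coordinates and the exchange of $x$ and $y$. It is the product of $\langle\sigma\rangle$ and a dihedral group of order 8. A symmetry of the graph preserves the 16-gon with its four marked sides, so modulo $G$ it fixes all sides and all sections. It is then trivial or induced by $z\mapsto1/z$.

\smallskip
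{\it Type {\rm II}.} Write $x_1,x_2,x_3$ for $x,y,z$. For each $i$, the plane $x_i=1$ contains four lines $\{x_i=1,\ x_j=\epsilon\}$, where $j\neq i$ and $\epsilon\in\{0,\infty\}$, and four nodes. These give three octagons on $Y_\lambda$. The only further intersections are between the two lines in each plane $x_j=\epsilon$, which cross transversally at a nonsingular point. The involution $\sigma$ rotates each octagon by a half turn. So the twelve image curves have dual graph $\Gamma_{\rm II}$.

Let $G\cong\langle\sigma\rangle\times\Sym_4$ be generated by the inversions and permutations of the coordinates. It is the full symmetry group of the cube with faces $x_j=\epsilon$. The six pairs of crossing lines correspond to the faces, and the twelve exceptional curves, which are the vertices of valency two in the graph, correspond to the edges. So a symmetry of the graph induces one of the cube. Modulo $G$ it fixes every exceptional curve, and hence every line.

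\begin{theorem}\label{exist12}
The surfaces $Y_\lambda/\sigma$ $(\lambda\in k^*)$ are pairwise non-isomorphic singular Enriques surfaces of type {\rm I}, respectively {\rm II}. Their automorphism group is dihedral of order $8$, respectively $\Sym_4$.
\end{theorem}

\begin{proof}
The type is given by Proposition \ref{all}. It follows that an isomorphism $Y_\lambda/\sigma\to Y_{\lambda'}/\sigma$ lifts to an isomorphism $\varphi:Y_\lambda\to Y_{\lambda'}$ which respects the boundaries. After composing with an element of $G$, we may assume that $\varphi$ preserves the names of the boundary curves.

By (\ref{eq12}), the functions $x,y,z,z+1$ and the factors of $g$ are units off the boundary. The local equations show that their orders along the boundary curves do not depend on $\lambda$. So $\varphi^*$ multiplies each of them by a constant. From $z$ and $z+1$ we get $\varphi^*z=z$. For type II we get $\varphi^*x=x$ and $\varphi^*y=y$ in the same way. For type I, write $\varphi^*x=ax$ and $\varphi^*y=by$. Then $x+y$ gives $a=b$ and $xy+1$ gives $ab=1$, so $a=b=1$. In both cases $\lambda=\lambda'$ and $\varphi={\rm id}$. Hence the automorphism group is $G/\langle\sigma\rangle$.
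\end{proof}

\subsection{Type VI}\label{sec6}

Let $Q\subset\bP^4$ be the quartic surface
$$\sum_{i=1}^5x_i=0,\qquad x_1\cdots x_5\sum_{i=1}^5\frac1{x_i}=0$$
of \cite[Remark 2.4]{DvG}. It contains the lines $l_{ij}=\{x_i=x_j=0\}$ and the points $p_{ijk}=\{x_i=x_j=x_k=0\}$, but not the point $(1:1:1:1:1)$. At a singular point in the torus all $x_i^{-2}$ would be equal, so there is none. Each coordinate hyperplane cuts out four distinct lines, so $Q$ is nonsingular away from their crossing points $p_{ijk}$. These ten points are nodes, with tangent cone $x_ix_j+x_ix_k+x_jx_k=0$. Hence the minimal resolution $Y$ is a $K3$ surface. We keep the names of curves for their proper transforms; the $l_{ij}$ are disjoint on $Y$.

The birational involution $\sigma:(x_i)\mapsto(1/x_i)$ is an automorphism of the minimal surface $Y$. It exchanges $l_{ij}$ with the exceptional curve over the complementary point $p_{klm}$, and these two curves are disjoint. So $\sigma$ has no fixed point outside the torus. At a fixed point in the torus all $x_i^2$ would be equal. Thus $X=Y/\sigma$ is a singular Enriques surface, and $\Sym_5$ acts on it.

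\begin{theorem}\label{exist6}
The surface $X$ is of type {\rm VI}, and $\Aut(X)\cong\Sym_5$.
\end{theorem}

\begin{proof}
The images $L_{ij}$ of the $l_{ij}$ form the Petersen graph. Its adjacency matrix $A$ satisfies $A^2+A-2I=J$, where $J$ is the matrix of ones. So the intersection matrix $A-2I$ of the $L_{ij}$ satisfies
$$(A-2I)(J-A-3I)=4I,$$
and the $L_{ij}$ form a basis of $\Num(X)\otimes{\bf Q}$.

Let $\omega$ be a primitive cube root of unity. The line $(a:a:b:\omega b:\omega^2b)$ lies on $Q$. Its image under $\sigma$ is the line with $\omega$ and $\omega^2$ exchanged. The two lines meet only at the node $p_{345}$, so they are disjoint on $Y$ and define a $(-2)$-curve $M_{12}$ on $X$. On $Y$ the first line leaves the torus at two points, where it crosses $l_{12}$ and $\sigma l_{12}$. So $M_{12}\cdot L_{12}=2$, and $M_{12}$ is orthogonal to the other $L_{ij}$. Define $M_{ij}$ by symmetry. The $\frac12M_{ij}$ form the dual basis of the $L_{ij}$, so the $M_{ij}$ have intersection matrix $4(A-2I)^{-1}=J-A-3I$. Thus the dual graph is $\Gamma_{\rm VI}$, and Proposition \ref{all} applies.

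An automorphism of $X$ permutes the $L_{ij}$, which are the vertices with three simple edges. Modulo $\Sym_5$ it preserves each of them. The dual graph of the curves $l_{ij}$ and $\sigma l_{ij}$ is a connected double cover of the Petersen graph, so one of the two lifts to $Y$ preserves each of these twenty curves. This lift multiplies the functions $x_i/x_5$ by constants. The constants are 1, because $\sum x_i=0$ is the only linear relation among the $x_i$.
\end{proof}

\begin{theorem}\label{non126}
Every Enriques surface of type {\rm I}, {\rm II} or {\rm VI} is singular.
\end{theorem}

\begin{proof}
The octagon of $\Gamma_{\rm I}$, a square of $\Gamma_{\rm II}$ and a pentagon of the Petersen graph in $\Gamma_{\rm VI}$ are odd cycles. Apply Lemma \ref{odd}(i).
\end{proof}

\subsection{Types III, IV, V}\label{sec345}

The three remaining graphs are shown in \cite[Figures 3.5, 4.4, 5.5]{Ko}. We recall the features that we need.

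The graph $\Gamma_{\rm III}$ has an induced subgraph obtained from a square by replacing each side with two paths of length two. The 4-cycles which replace two opposite sides are disjoint, and the midpoint of any other path meets each of them once.

The graph $\Gamma_{\rm IV}$ has vertices $a_i^\pm,b_i^\pm$ $(i\in{\bf Z}/5{\bf Z})$. Simple edges join $a_i^\epsilon$ to $a_{i+1}^\delta$ and $b_i^\epsilon$ to $b_{i+2}^\delta$ for all signs $\epsilon,\delta$, and double edges join $a_i^\epsilon$ to $b_i^\epsilon$. The cycles $a_0^++b_0^+$ and $a_0^-+b_0^-$ are disjoint, and $a_1^+$ meets each of them once. The cycle $a_0^++a_1^++a_0^-+a_4^+$ meets $a_2^+$ once.

The graph $\Gamma_{\rm V}$ has an induced subgraph consisting of a tetrahedron with subdivided edges and one more vertex, joined by a double edge to a corner $v$. This double edge and the hexagon opposite to $v$ are disjoint cycles, and a midpoint next to $v$ meets each of them once.

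\begin{theorem}\label{non345}
No Enriques surface over $k$ is of type {\rm III}, {\rm IV} or {\rm V}.
\end{theorem}

\begin{proof}
In each case we have found an odd cycle with at least four components, and also two disjoint odd cycles. By Lemma \ref{odd}, the surface would be both singular and classical.
\end{proof}

Theorems \ref{existVII}, \ref{autVII}, \ref{exist12} and \ref{exist6} give (i)--(iii) of Theorem \ref{main}, and with them the entries $\bigcirc$ of Table \ref{table}. Theorems \ref{nonVII}, \ref{non126} and \ref{non345} give the entries $\times$. This completes the proof of Theorem \ref{main}.

\end{document}
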